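\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title[Twisted Poincar\'e series in arbitrary rank]{Twisted Poincar\'e series and zeta functions on finite quotients of buildings of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible affine Weyl group, we prove that the alternating product of the twisted Poincar\'e series of the parabolic subgroups equals, modulo commutators, the product of the geometric series attached to the straight tubes. This identity was conjectured by Kang and Yu, following Kang and McCallum, and was known in rank at most two and in types $\tilde A_n$ and $\tilde C_n$. It gives a Hashimoto--Ihara formula for finite quotients of affine buildings of all types. The proof is uniform: it computes the torsion of one complex in two ways. For root systems that are not simply laced we also prove the stronger, ordered identity conjectured by Kang and McCallum.
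\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Ga$ be a torsion-free cocompact lattice in $\mathrm{SL}_2$ over a non-archimedean local field. The Ihara zeta function $Z(\scrB_\Ga,u)$ counts the closed geodesics in the quotient $\scrB_\Ga$ of the Bruhat--Tits tree. Hashimoto \cite{Ha} expressed it through the representation $\pi_\Ga$ of the Iwahori--Hecke algebra on the edges of $\scrB_\Ga$. Hoffman \cite{Hof} noticed that this expression can be written as
\begin{equation}\label{ihara}
Z(\scrB_\Ga,u)=\prod_{I\subset S}\det W_I(\pi_\Ga,u)^{(-1)^{|S|-|I|}},
\end{equation}
where $(W,S)$ is the affine Weyl group and $W_I(\pi_\Ga,u)=\sum_{w\in W_I}\pi_\Ga(e_w)u^{\ell(w)}$. He asked what the right-hand side counts in higher rank.

Kang and McCallum \cite{KM} answered this question in rank two, where closed geodesics are replaced by two families of closed straight strips. In rank $n$ they proposed to use $n$ families of straight tubes, with generators $w_1,\dots,w_n\in W$. They conjectured that $W(\rho,u)$ is, for each representation $\rho$, a suitably ordered product of the series $(1-\rho(e_{w_i})u^{\ell(w_i)})^{-1}$ and $W_I(\rho,u)^{\pm1}$, $I\subsetneq S$.

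Kang and Yu \cite{KY1} developed the geometry of these tubes and stated the conjecture in a form that needs no ordering \cite[Conjecture 1.2]{KY1}. For the Hecke algebra $H$, it reads
\begin{equation}\label{main}
\prod_{I\subset S}\Big(\sum_{w\in W_I}e_wu^{\ell(w)}\Big)^{(-1)^{|S|-|I|}}=\prod_{i=1}^n\big(1-e_{w_i}u^{\ell(w_i)}\big)^{-1}
\quad\text{in } \big(H[[u]]^\times\big)^{\mathrm{ab}}.
\end{equation}
They proved the untwisted version in all types, and proved \eqref{main} in types $\tilde A_n$ and $\tilde C_n$. Both papers obtain the twisted identity from explicit length-preserving factorizations of $W$.

In this paper we prove \eqref{main} in all types (Theorem \ref{thmA}). The result holds for every choice of the generators $w_i$, for unequal parameters, and more generally for every representation of the affine Artin group. As a consequence, \eqref{ihara} extends to finite quotients of all locally finite regular affine buildings of irreducible type (Theorem \ref{thmB}).

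We also prove the ordered identity of \cite{KM} in types $\tilde B_n$, $\tilde C_n$ and $\tilde F_4$ (Theorem \ref{thmC}). The factorizations in types $\tilde B_n$ and $\tilde F_4$ are new. We do not settle the ordered identity for simply laced root systems; see \S\ref{remaining}.

The proof of \eqref{main} uses no factorization of $W$. We build a complex from the faces of an alcove and the cones of the Coxeter complex at infinity. One filtration produces the alternating product. The other produces a torus for each orbit of nonzero cones, and only the one-dimensional tori have nontrivial torsion. The use of torsion in this subject goes back to Hoffman's account \cite{Hof} of Bass's proof of Ihara's formula. Kang and Yu \cite{KY2} recently used a complex of pointed facets to prove a different identity, for the $L$-function of $\mathrm{PGL}_n$. Our complex was suggested by the Salvetti complex \cite{Sal}, although no result about the latter is needed.

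Section 2 contains the definitions and the facts about tubes that we use. The main theorem is proved in Section 3 and applied to zeta functions in Section 4. Section 5 treats ordered products.

\section{Twisted Poincar\'e series and straight tubes}

\subsection{Coxeter complexes}
Let $\Phi$ be an irreducible reduced root system of rank $n$, viewed as a set of linear forms on a Euclidean space $V$. Let $W=Q^\vee\rtimes W_0$ be its affine Weyl group. The walls are the hyperplanes $\alpha=m$ with $\alpha\in\Phi$ and $m\in\Z$. Let $C$ be the fundamental alcove, and let $S$ be the set of the $n+1$ reflections in its walls. We put $\delta(xC,yC)=x^{-1}y$. For $I\subsetneq S$, let $C_I$ be the face of $C$ with stabilizer $W_I$. It has dimension $n-|I|$. We put $C_S=\emptyset$. Standard facts on reflection groups are taken from \cite{Hum}.

For $s\in S$, let $\alpha_s$ be the root that is constant on the wall of $s$ and increases towards $C$. Any $n$ of these roots are linearly independent, and all of them satisfy a linear relation with positive coefficients. So on any nonzero vector some $\alpha_s$ is positive and some other is negative.

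The hyperplanes $\alpha=0$ divide $V$ into relatively open simplicial cones. Let $\Sigma$ be the set of these cones, including $0$. Each root has a constant sign on each cone, so expressions such as $\alpha(\xi)>0$ make sense. The group $W$ acts on $\Sigma$ through $W_0$. There are $n$ orbits of rays, one for each fundamental coweight. We call them the \emph{types} $1,\dots,n$.

\subsection{Twisted Poincar\'e series}
Let $\Br$ be the Artin group of $(W,S)$. It contains elements $e_w$, $w\in W$, with $e_{xy}=e_xe_y$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Fix a nonzero algebra $A$ over a field $\Bbbk$ and a homomorphism $\rho:\Br\to A^\times$. For example, $A$ can be a Hecke algebra of $W$ with invertible parameters $q_s$, or the endomorphism algebra of one of its modules. For $w\in W$, $E\subset W$ and $I\subset S$, put
\[
T_w=\rho(e_w)u^{\ell(w)},\qquad P_E=\sum_{w\in E}T_w\in A[[u]],\qquad P_I=P_{W_I}.
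\]
In the notation of \cite{KM}, $P_E=E(\rho,u)$. For $J\subset I$, let $W_I^J$ and ${}^JW_I$ be the sets of minimal representatives of $W_I/W_J$ and $W_J\backslash W_I$. Their series are $P_IP_J^{-1}$ and $P_J^{-1}P_I$.

\subsection{Straight tubes}\label{tubes}
Let $\xi\ne0$ be a cone. A wall $\alpha=m$ is \emph{parallel} to $\xi$ if $\alpha(\xi)=0$. Every other wall has a \emph{front} side, the one towards which $\xi$ points. A \emph{$\xi$-tube} is a connected component of the complement of the parallel walls. For a $\xi$-tube $\scrT$, put
\[
\Omega=\{w\in W: w\xi=\xi,\ w\scrT=\scrT\}.
\]

\begin{lemma}\label{omega}
The group $\Omega$ is free abelian of rank $\dim\xi$ and acts freely on $\overline\scrT$. The map $xC\mapsto x^{-1}\xi$ induces a bijection from the $\Omega$-orbits of alcoves in $\scrT$ to the orbit $W\xi$.
\end{lemma}

\begin{proof}
The roots vanishing on $\xi$ form a parabolic subsystem, with Weyl group $W_\xi$ and coroot lattice $Q_\xi^\vee$. The stabilizer of $\xi$ in $W$ is $G=Q^\vee\rtimes W_\xi$. The reflections in the parallel walls generate the normal subgroup $G'=Q^\vee_\xi\rtimes W_\xi$, which acts simply transitively on the $\xi$-tubes. Hence $\Omega\cong G/G'\cong Q^\vee/Q_\xi^\vee$ is free abelian of rank $\dim\xi$. It acts freely because stabilizers of points are finite. Finally, the $G$-orbits of alcoves correspond to $W\xi$, and each of them meets $\scrT$ in one $\Omega$-orbit.
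\end{proof}

For alcoves $D$ and $D'$, consider the non-parallel walls that separate them. Let $h(D,D')$ be the number of these walls that have $D'$ in front, minus the number that have $D$ in front. The function $h$ is $G$-invariant, and $h(D,D'')=h(D,D')+h(D',D'')$. Write $D\preceq D'$ if $h(D,D')=\ell(\delta(D,D'))$. This means that every wall separating $D$ from $D'$ is non-parallel and has $D'$ in front. If $D\preceq D'\preceq D''$, then $D\preceq D''$ and the lengths add.

Any finite set of alcoves in $\scrT$ has a lower bound for $\preceq$: it suffices to move far enough in the direction $-\xi$. For $D,D'\subset\scrT$, choose $D_0\preceq D,D'$ and put
\[
\sigma(D,D')=e_{\delta(D_0,D)}^{-1}\,e_{\delta(D_0,D')}\in\Br .
\]
This does not depend on $D_0$, since two choices have a common lower bound. The function $\sigma$ is $\Omega$-invariant and satisfies
\begin{equation}\label{cocycle}
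\sigma(D,D'')=\sigma(D,D')\sigma(D',D''),\qquad \sigma(D,D')=e_{\delta(D,D')}\ \text{ if }D\preceq D'.
\end{equation}
This is the familiar construction by alcove walks; compare \cite{Go}.

\subsection{Straight generators}
Now let $\xi$ be a ray of type $i$. The tube $\scrT$ is then the product of a bounded convex set and a line. The group $\Omega$ is infinite cyclic. It preserves the line $L\subset\scrT$ through the centroid of the cross-section, and acts on $L$ by translations. The \emph{generator of $\scrT$} is the generator $\omega$ of $\Omega$ that moves $L$ in the direction $\xi$. The integer $d_i=h(D,\omega D)>0$ does not depend on the alcove $D$. It depends only on $i$, since $W$ permutes the tubes of type $i$ transitively.

An element $w$ is \emph{straight} if $\ell(w^m)=m\ell(w)$ for all $m\ge0$. It has \emph{direction} $\xi$ if a positive power of $w$ is a translation by a vector in $\xi$. A \emph{straight generator of type $i$} is a straight element that is the generator of a tube of type $i$. The next lemma is essentially known \cite{HN,KY1}.

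\begin{lemma}\label{straight}
Straight generators of each type exist. If $w$ is straight and its direction is a ray $\xi$ of type $i$, then $C\preceq wC$ and $w=\omega^m$, where $\omega$ is the generator of the $\xi$-tube containing $C$ and $\ell(w)=md_i$. Such a $w$ is a straight generator if and only if $m=1$.
\end{lemma}

\begin{proof}
The line $L$ lies in no wall, so it meets some alcove $xC$. Then $xC\preceq\omega xC\preceq\omega^2xC\preceq\cdots$, and $x^{-1}\omega x$ is a straight generator.

Let $w$ be as in the statement, with $w^j$ a translation. Then $w\xi=\xi$, and
\[
j\,h(C,wC)=h(C,w^jC)=\ell(w^j)=j\,\ell(w).
\]
So $C\preceq wC$. In particular $w$ preserves the $\xi$-tube containing $C$, which gives $w=\omega^m$ and $\ell(w)=md_i$. The generator of any $\xi$-tube generates $G/G'$, and the last assertion follows.
\end{proof}

\section{Affine Coxeter groups of arbitrary rank}

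\subsection{Alternating products of Poincar\'e series}
Our main result is the following.

\begin{theorem}\label{thmA}
For each $i=1,\dots,n$, let $w_i$ be any straight generator of type $i$. Then
\[
\prod_{I\subset S}P_I^{(-1)^{|S|-|I|}}=\prod_{i=1}^n(1-T_{w_i})^{-1}
\]
in the abelianization of the group $A[[u]]^\times$.
\end{theorem}

Taking for $A$ the Hecke algebra gives \eqref{main}. Taking determinants gives the next statement.

\begin{corollary}\label{cordet}
If $\rho$ is a finite-dimensional representation of $\Br$, then
\[
\det\Alt(W)(\rho,u):=\prod_{I\subset S}\det W_I(\rho,u)^{(-1)^{|S|-|I|}}=\prod_{i=1}^n\det\big(1-\rho(e_{w_i})u^{d_i}\big)^{-1}.
\]
\end{corollary}

The proof of the theorem occupies the remainder of this section.

\subsection{Torsion}
The ring $\Lambda=\Bbbk+uA[[u]]$ is local and $u$-adically complete, and it contains all the $T_w$. Over a local ring there is a Dieudonn\'e determinant, a homomorphism $\Det:K_1(\Lambda)\to(\Lambda^\times)^{\mathrm{ab}}$ that sends a triangular matrix to the product of its diagonal entries \cite[Theorem 2.2.5]{Ros}. We compose it with the map to
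\[
\mathbf K=(A[[u]]^\times)^{\mathrm{ab}}/(\text{image of }\Bbbk^\times).
\]
It suffices to prove Theorem \ref{thmA} in $\mathbf K$. Indeed, suppose that two series with constant term $1$ differ by $c\in\Bbbk^\times$ times a product of commutators. Setting $u=0$ shows that $c$ is itself a product of commutators.

A finite exact complex of free right $\Lambda$-modules with given bases has a Whitehead torsion \cite[\S3]{Mil}. We denote its image in $\mathbf K$ by $\tau$, normalized as in (T3) below. We use the following standard properties.

\begin{enumerate}
\item[(T1)] If a subcomplex is spanned by part of the basis, and it and the quotient are exact, then $\tau$ is the product of their torsions. Shifting the degrees by one inverts $\tau$.
\item[(T2)] A change of basis in degree $j$ with matrix $M$ multiplies $\tau$ by $\Det(M)^{(-1)^j}$.
\item[(T3)] Suppose that the basis in each degree $j$ is divided as $B_j^+\sqcup B_j^-$. Suppose also that the block $M_j$ of the differential $d$, with columns $B_j^+$ and rows $B_{j-1}^-$, is square and invertible. Then $B_j^+\cup dB_{j+1}^+$ is a basis in degree $j$, the complex is exact, and $\tau=\prod_j\Det(M_j)^{(-1)^j}$.
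\end{enumerate}

A complex obtained from an exact based complex over $\Bbbk$ by extension of scalars has $\tau=1$. Over a commutative ring, (T1)--(T3) hold up to sign with the ordinary determinant.

\subsection{A double complex}
Let $\cF_\Bbbk$ be the vector space with basis $[\xi]$, $\xi\in\Sigma$, graded by $\dim\xi$. Ordering the rays of each cone by type gives a simplicial boundary map $\partial$ that commutes with $W$. Thus $\cF_\Bbbk$ is the augmented chain complex of the unit sphere of $V$. Its homology is spanned by one cycle $z$ of degree $n$. Put $\cF=\cF_\Bbbk\otimes\Lambda$.

Suppose that the cones in $\Sigma'\subset\Sigma$ fill out a closed convex cone that is not a linear subspace. This cone meets the sphere in a contractible set. Hence
\begin{equation}\label{convex}
\text{the subcomplex $\cF_\Bbbk(\Sigma')$ spanned by $\Sigma'$ is exact.}
\end{equation}

For $I\subset S$, let
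\[
\Sigma_I=\{\xi\in\Sigma:\alpha_s(\xi)\ge0\text{ for all }s\in I\}.
\]
Then $\Sigma_\emptyset=\Sigma$ and $\Sigma_S=\{0\}$, and \eqref{convex} applies to every other $\Sigma_I$. If $I\neq S$, each $W_I$-orbit in $\Sigma$ meets $\Sigma_I$ exactly once. The stabilizer in $W_I$ of $\xi\in\Sigma_I$ is $W_{I(\xi)}$, where $I(\xi)=\{s\in I:\alpha_s(\xi)=0\}$.

Define a $\Lambda$-linear chain map $\psi_I:\cF\to\cF$ by
\[
\psi_I[\xi]=\sum_{x\in W_I}[x\xi]\,T_x,
\]
and let $U_I=\psi_I\cF(\Sigma_I)$. For $\xi\in\Sigma_I$ we have
\begin{equation}\label{bases}
b'_{I,\xi}:=\psi_I[\xi]=b_{I,\xi}\,P_{I(\xi)},\qquad\text{where}\quad b_{I,\xi}=\sum_{v\in W_I^{I(\xi)}}[v\xi]\,T_v .
\end{equation}
For fixed $I$, the $b_{I,\xi}$ have disjoint supports, and $[\xi]$ occurs in $b_{I,\xi}$ with coefficient $1$. So $b$ and $b'$ are two bases of $U_I$, and $\psi_I:\cF(\Sigma_I)\to U_I$ is an isomorphism of complexes.

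Let $J\subset I$ and $\xi\in\Sigma_I$. Then $\psi_I[\xi]=\sum_{y\in{}^JW_I}\psi_J[y\xi]\,T_y$, and each $y\xi$ lies in $\Sigma_J$. Therefore $U_I\subset U_J$. Comparing the coefficients at the cones of $\Sigma_J$ gives
\begin{equation}\label{incl}
b_{I,\xi}=\sum_{v\in W_I^{I(\xi)},\ v\xi\in\Sigma_J}b_{J,v\xi}\,T_v .
\end{equation}

Order $S$, and put $\epsilon(I,s)=(-1)^{\#\{t\in I\,:\,t<s\}}$. On
\[
\cU=\bigoplus_{I\subset S}U_I
\]
let $d'$ be the sum of the inclusions $U_I\to U_{I\setminus s}$ with the signs $\epsilon(I,s)$. Let $d$ be $d'+(-1)^{|I|}\partial$ on $U_I$. Then $(\cU,d)$ is a complex in which $b_{I,\xi}$ has degree $|I|+\dim\xi$.

\subsection{Filtration by cones}
For a $W$-orbit $O\subset\Sigma$, let $\cU^O$ be the span of the $b_{I,\xi}$ with $\xi\in O$. We give it this basis, the grading by $|I|$ and the differential $d'$. When $\cU$ is filtered by $\dim\xi$, the graded pieces are direct sums of the complexes $\cU^O$, each shifted by the dimension of the cones in $O$.

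\begin{proposition}\label{columns}
Each $\cU^O$ is exact. If $O$ is the set of rays of type $i$, then $\tau(\cU^O)=(1-T_{w_i})^{(-1)^n}$. For every other orbit, $\tau(\cU^O)=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: exactness.} For each $\xi\in O$, choose $s_\xi\in S$ with $\alpha_{s_\xi}(\xi)\ge0$. Put $b_{I,\xi}$ in $B^+$ if $s_\xi\in I$, and in $B^-$ otherwise. Match $b_{I,\xi}\in B^+$ with $b_{I\setminus s_\xi,\xi}\in B^-$. By \eqref{incl},
\[
d'b_{I,\xi}\equiv\sum_{s\in I}\epsilon(I,s)\,b_{I\setminus s,\xi}\pmod u .
\]
So each block $M_j$ in (T3) is congruent modulo $u$ to a diagonal matrix with entries $\pm1$. Hence $\cU^O$ is exact. For $O=\{0\}$ the complex is defined over $\Bbbk$, and $\tau=1$.

From now on $O=W\eta$, with $r=\dim\eta\ge1$. If $O$ consists of the rays of type $i$, we take for $\eta$ the direction of $w_i$. Let $\scrT$ be the $\eta$-tube containing $C$. We use $\Omega$, $h$, $\preceq$ and $\sigma$ for this tube.

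\smallskip
\emph{Step 2: the basis as faces of the tube.} Let $F\subset\overline\scrT$ be a face of type $I$ of the affine Coxeter complex. Consider the alcoves $xC$ with $xC_I=F$ and $x^{-1}\eta\in\Sigma_I$. They form one orbit under the group of elements that fix both $F$ and $\eta$. This group is generated by the reflections in the parallel walls through $F$. It therefore acts simply transitively on the tubes whose closure contains $F$. So exactly one of these alcoves lies in $\scrT$. Call it $D_F=xC$, and put $\xi=x^{-1}\eta$ and $b_F=b_{I,\xi}$. By Lemma \ref{omega}, $F\mapsto b_F$ induces a bijection from the $\Omega$-orbits of faces of $\overline\scrT$ to the basis of $\cU^O$.

Let $v\in W_I$. The walls separating $xv^{-1}C$ from $xC$ correspond to the positive roots $\beta$ of $W_I$ with $v\beta<0$. None of them is parallel to $\eta$ if and only if all these $\beta$ satisfy $\beta(\xi)>0$, that is, if and only if $v\in W_I^{I(\xi)}$. In that case $xv^{-1}C\preceq xC$.

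It follows that the faces $F'\subset\overline\scrT$ of type $I\setminus s$ whose boundary contains $F$ correspond bijectively to the $v\in W_I^{I(\xi)}$ with $v\xi\in\Sigma_{I\setminus s}$. The correspondence is given by $D_{F'}=xv^{-1}C$. Now \eqref{incl} becomes
\begin{equation}\label{cob}
d'b_F=\sum_{F'}[F':F]\;b_{F'}\,T_{\delta(D_{F'},D_F)},\qquad D_{F'}\preceq D_F .
\end{equation}
Here $F'$ runs over the faces of $\overline\scrT$ that have $F$ as a facet, and $[F':F]=\epsilon(I,s)$. These signs are the incidence numbers for a $W$-invariant orientation of the faces.

\smallskip
\emph{Step 3: a commutative model.} For each $\xi\in O$, choose an alcove $D_\xi=x_\xi C\subset\scrT$ with $x_\xi^{-1}\eta=\xi$. Put $F_{I,\xi}=x_\xi C_I$ for $\xi\in\Sigma_I$.

Let $\mathcal N$ be the complex of finitely supported integral cochains on $\overline\scrT$, with a face $F$ placed in degree $n-\dim F$. It is a module over $R=\Z[\Omega]$ through $F\cdot\omega=\omega^{-1}F$, and it is free on the $F_{I,\xi}$. Let $N_j$ be the blocks of its differential for the matching of Step 1.

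Since $\overline\scrT$ is convex, its cellular chain complex is a finite free resolution of $\Z$ over $R$, and $\mathcal N$ is the $R$-dual of that resolution. So $\mathcal N$ is homotopy equivalent to the Koszul complex of $1-\omega_1,\dots,1-\omega_r$, placed in degrees $n,\dots,n-r$. Here $\omega_1,\dots,\omega_r$ is a basis of $\Omega$. For $r=1$ we take $\omega_1=w_i$, as Lemma \ref{straight} allows.

Over the fraction field of $R$, this Koszul complex is exact, with torsion
\[
\tau_1=(1-\omega_1)^{(-1)^n},\qquad \tau_r=1\quad(r\ge2).
\]
For $r\ge2$ this follows from (T1), because the complex is an extension of an exact complex by its own shift. The mapping cone of the homotopy equivalence is exact over $R$, so its torsion lies in $R^\times=\pm\Omega$. Hence the torsion of $\mathcal N$ over the fraction field is $\pm\omega_0\tau_r$ for some $\omega_0\in\Omega$.

\smallskip
\emph{Step 4: comparison.} Put
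\[
\chi(\omega)=\sigma(C,\omega C),\quad h(\omega)=h(C,\omega C),\quad \gamma_\xi=\sigma(C,D_\xi),\quad h_\xi=h(C,D_\xi).
\]
The maps $\chi:\Omega\to\Br$ and $h:\Omega\to\Z$ are homomorphisms. Consider a term of \eqref{cob} with $F=F_{I,\xi}$ and $F'=\omega^{-1}F_{I',\xi'}$. By \eqref{cocycle}, its coefficient is
\begin{equation}\label{coef}
T_{\delta(\omega^{-1}D_{\xi'},D_\xi)}=\rho(\gamma_{\xi'})^{-1}\,\rho\chi(\omega)\,\rho(\gamma_\xi)\;u^{h(\omega)+h_\xi-h_{\xi'}} .
\end{equation}
The corresponding coefficient in $\mathcal N$ is $\omega$. Let $\tilde N_j$ be obtained from $N_j$ by multiplying each such term by the power of $u$ in \eqref{coef}. The exponent is nonnegative, and it vanishes only if $\xi'=\xi$ and $\omega=1$. So $\tilde N_j$ is a matrix over $R[u]$, congruent modulo $u$ to a diagonal matrix with entries $\pm1$.

Matched rows and columns carry the same $\xi$. Hence $\tilde N_j$ is conjugate, by a diagonal matrix, to the image of $N_j$ under the ring homomorphism $\phi:\omega\mapsto\omega u^{h(\omega)}$. In particular $\det N_j\ne0$. By (T3) and Step 3,
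\[
\prod_j(\det\tilde N_j)^{(-1)^j}=\pm\,\omega_0u^{h(\omega_0)}\,\phi(\tau_r).
\]
The left side and $\phi(\tau_r)$ both lie in $\pm1+uR[[u]]$, so $\omega_0=1$.

Gaussian elimination gives $\tilde N_j=L\Delta L'$ over $R[[u]]$. Here $\Delta$ is diagonal, and $L$ and $L'$ are lower and upper unitriangular and congruent to the identity modulo $u$. By \eqref{coef}, $M_j$ is obtained from $\tilde N_j$ by applying $\rho\chi$ and then conjugating by the diagonal matrix of the $\rho(\gamma_\xi)$. These operations turn $L$ and $L'$ into unitriangular matrices over $\Lambda$. They turn each diagonal entry of $\Delta$ into a conjugate of its image under $\rho\chi$. Therefore $\Det M_j=\rho\chi(\det\tilde N_j)$ in $\mathbf K$, and
\[
\tau(\cU^O)=\rho\chi(\phi(\tau_r)).
\]
This equals $1$ if $r\ge2$. If $r=1$, then $C\preceq w_iC$ by Lemma \ref{straight}. So $\chi(w_i)=e_{w_i}$ and $h(w_i)=\ell(w_i)$, which gives the stated value.
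\end{proof}

By (T1), the complex $\cU$ is exact, and its torsion in the basis $b$ is
\begin{equation}\label{taub}
\tau(\cU,b)=\prod_{i=1}^n(1-T_{w_i})^{(-1)^{n+1}} .
\end{equation}

\subsection{Filtration by parabolic subgroups}
We next compute the torsion in the basis $b'$. By \eqref{convex}, the complex $U_I$ is exact unless $I=\emptyset$ or $I=S$. The following lemma relates these two exceptional terms.

\begin{lemma}\label{link}
There is an element $f\in b'_{S,0}+\bigoplus_{I\ne S}U_I$ of degree $n+1$ such that $df=\kappa z\in U_\emptyset$ for some $\kappa\in\Bbbk$.
\end{lemma}

\begin{proof}
Fix a point $p\in C$. Let $F\neq C$ be a nonempty face of the affine Coxeter complex. Let $\Phi(F)$ be the set of roots that are strictly larger at $p$ than at every point of $\overline F$, and put
\[
\Sigma(F)=\{\xi\in\Sigma:\alpha(\xi)\ge0\text{ for all }\alpha\in\Phi(F)\}.
\]
Some wall either contains $F$ or separates $F$ from $C$, so $\Phi(F)\ne\emptyset$. All roots of $\Phi(F)$ are positive on $p-\overline F$. Thus \eqref{convex} applies to $\Sigma(F)$. Also $\Sigma(F')\subset\Sigma(F)$ if $F'\subset\overline F$.

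For $F=yC_I$ and $s\notin I$, write $F_s=yC_{I\cup s}$. Put $c(\emptyset)=[0]$. By induction on $\dim F<n$, choose chains $c(F)\in\cF_\Bbbk(\Sigma(F))$ of degree $\dim F+1$ such that
\begin{equation}\label{carrier}
(-1)^{|I|}\partial c(F)+\sum_{s\notin I}\epsilon(I\cup s,s)\,c(F_s)=0 .
\end{equation}
This is possible because, by induction, the sum is a cycle in the exact complex $\cF_\Bbbk(\Sigma(F))$.

For an alcove $F$, the sum $\sum_sc(F_s)$ is likewise a cycle, of degree $n$. If $F\ne C$, this cycle lies in an exact complex with no term of degree $n+1$, so it vanishes. If $F=C$, it equals $\kappa z$ for some $\kappa\in\Bbbk$.

For $I\neq\emptyset$, put
\[
f_I=\sum_{w\in W}\big(w\cdot c(w^{-1}C_I)\big)\,T_w\in\cF .
\]
Then $f_S=[0]P_S=b'_{S,0}$. We claim that $f_I\in U_I$ for the other sets $I$ as well. Writing $w=xy$ with $x\in W_I$ and $y\in{}^IW$ gives
\[
f_I=\sum_{y\in{}^IW}\psi_I\big(y\cdot c(y^{-1}C_I)\big)\,T_y .
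\]
Let $s\in I$ and $y\in{}^IW$. The point $yp$ lies on the same side of the wall of $s$ as $C$, and this wall contains $C_I$. So $y^{-1}\alpha_s\in\Phi(y^{-1}C_I)$. Hence $y\cdot c(y^{-1}C_I)\in\cF_\Bbbk(\Sigma_I)$. The series converges $u$-adically in $U_I$, which proves the claim.

Let $f=(f_I)_{I\ne\emptyset}\in\cU$. By \eqref{carrier}, the component of $df$ in $U_I$ vanishes for $I\ne\emptyset$. The component in $U_\emptyset$ is
\[
\sum_{s\in S}f_{\{s\}}=\sum_{w\in W}\Big(w\cdot\sum_{s\in S}c(w^{-1}C_{\{s\}})\Big)T_w=\kappa z,
\]
since only $w=1$ contributes.
\end{proof}

\begin{proposition}\label{rows}
We have $\tau(\cU,b')=1$.
\end{proposition}

\begin{proof}
Replace the basis vector $b'_{S,0}$ by $f$, and replace one basis vector of degree $n$ of $U_\emptyset=\cF$ by $z$. The first change is unitriangular and the second is defined over $\Bbbk$, so neither affects $\tau$.

The vectors $f$ and $z$ span a subcomplex $\mathcal V$. Filter $\cU/\mathcal V$ by $|I|$. Up to shift and the sign of the differential, the graded pieces are direct sums of the complexes $\cF/z\Lambda$ and $U_I$ with $\emptyset\ne I\ne S$. The map $\psi_I$ identifies $U_I$, in the basis $b'$, with $\cF(\Sigma_I)$. So all these pieces come from exact based complexes over $\Bbbk$. Hence $\cU/\mathcal V$ is exact and has torsion $1$.

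Since $\cU$ is exact, so is $\mathcal V$. Therefore $\kappa\in\Bbbk^\times$ and $\tau(\mathcal V)=1$. Now apply (T1).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
By \eqref{bases} and (T2),
\[
\tau(\cU,b')=\tau(\cU,b)\prod_{\xi\in\Sigma}\ \prod_{I:\ \xi\in\Sigma_I}P_{I(\xi)}^{(-1)^{|I|+\dim\xi}} .
\]
If $\xi\ne0$, choose $s$ with $\alpha_s(\xi)>0$. Adding $s$ to $I$, or removing it, preserves both the condition $\xi\in\Sigma_I$ and the set $I(\xi)$, and it changes the sign of the exponent. So the inner product is $1$. For $\xi=0$ the inner product is $\prod_IP_I^{(-1)^{|I|}}$. Proposition \ref{rows} and \eqref{taub} now give
\[
\prod_{I\subset S}P_I^{(-1)^{|I|}}=\prod_{i=1}^n(1-T_{w_i})^{(-1)^n}\quad\text{in }\mathbf K.
\]
Raising both sides to the power $(-1)^{|S|}=(-1)^{n+1}$ completes the proof. \qed

\section{Zeta functions of straight tubes}

\subsection{Finite quotients of buildings}
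Let $\scrB$ be a building of type $(W,S)$, with Weyl distance $\delta$. Assume that each panel of type $s$ lies in exactly $q_s+1$ chambers, where $1\le q_s<\infty$. Let $\Ga$ be a group of type-preserving automorphisms that acts freely on the chambers, with finitely many orbits. For example, $\scrB$ can be the building of a simply connected, absolutely almost simple, isotropic group over a non-archimedean local field, and $\Ga$ a torsion-free cocompact lattice. The group need not be split.

On the space of $\Ga$-invariant complex functions on the chambers, put
\[
(A_w\varphi)(c)=\sum_{\delta(c,c')=w}\varphi(c').
\]
Then $A_{xy}=A_xA_y$ when the lengths add, and $(A_s+1)(A_s-q_s)=0$. So $e_w\mapsto A_w$ defines a finite-dimensional representation $\pi_\Ga$ of $\Br$.

\subsection{Closed straight tubes}
Let $(c_j)_{j\in\Z}$ be a sequence of chambers with $\delta(c_j,c_{j+1})=w_i$ for all $j$. Since $w_i$ is straight, the sequence is isometric to $(w_i^jC)_{j\in\Z}$. It therefore lies in an apartment of the complete apartment system \cite[Theorem 5.73]{AB}. Every wall that is not parallel to the direction of $w_i$ separates two terms of the sequence, and no parallel wall does. So the convex hull of the sequence is a tube of type $i$.

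Following \cite{KM,KY1}, we define a \emph{closed pointed tube} of type $w_i$ and period $m\ge1$ to be a $\Ga$-orbit of pairs $((c_j),\gamma)$, where $(c_j)$ is such a sequence and $\gamma\in\Ga$ satisfies $\gamma c_j=c_{j+m}$ for all $j$. Let $N_m$ be the number of these orbits, and put
\[
Z_{w_i}(\scrB_\Ga,u)=\exp\Big(\sum_{m\ge1}\frac{N_m}{m}u^m\Big).
\]

\begin{theorem}\label{thmB}
For every building $\scrB$ and group $\Ga$ as above,
\[
\det\Alt(W)(\pi_\Ga,u)=\prod_{i=1}^nZ_{w_i}\big(\scrB_\Ga,u^{\ell(w_i)}\big).
\]
\end{theorem}

\begin{proof}
Fix representatives of the $\Ga$-orbits of chambers. Because the action is free, a closed pointed tube of period $m$ is the same as a sequence $c_0,\dots,c_m$ with consecutive distances $w_i$, where $c_0$ is a representative and $c_m\in\Ga c_0$. Thus $N_m=\operatorname{tr}A_{w_i}^m$, and $Z_{w_i}(\scrB_\Ga,u)=\det(1-A_{w_i}u)^{-1}$, as in \cite{KM,KY1}. The theorem now follows from Corollary \ref{cordet}.
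\end{proof}

\section{Ordered products of Poincar\'e series}

\subsection{Factorization of Coxeter groups}
We turn to the conjecture of \cite[\S5]{KM} in its original, ordered form. The exponent of $P_I$ is printed there as $(-1)^{|I|}$. For odd $n$, the untwisted identity shows that it must be read as $(-1)^{n-|I|}$. We write $g^\N$ for the sequence $(g^m)_{m\geq0}$.

\begin{theorem}\label{thmC}
Let $W$ be of type $\tilde B_n$ $(n\ge3)$, $\tilde C_n$ $(n\ge2)$ or $\tilde F_4$. There are straight generators $w_1,\dots,w_n$, one of each type, such that $W$ is a length-preserving product of the $w_i^\N$ and some finite sets. Moreover, there is an ordering of the series
\[
(1-T_{w_i})^{-1}\quad(1\le i\le n),\qquad P_I^{(-1)^{n-|I|}}\quad(I\subsetneq S),
\]
independent of $\rho$, whose product in $A[[u]]$ is $P_W$.
\end{theorem}

Type $\tilde G_2$ is treated in \cite{KM}, so the conjecture holds whenever $\Phi$ is not simply laced. We identify $S$ with $\{0,\dots,n\}$, numbered as in Bourbaki, and abbreviate $P_{\{0,2\}}$ to $P_{02}$, and so on.

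Suppose that $a,b\notin I$ lie in different components of the Coxeter graph of $I\cup\{a,b\}$. The series of a subset is the product of the commuting series of its components. Hence
\[
P_{I\cup\{a,b\}}\,P_{I\cup a}^{-1}\,P_I\,P_{I\cup b}^{-1}=1.
\]
We call these four subsets a \emph{null square}, in the directions $a,b$ and with base $I$. Using this relation or its inverse, we can append the four factors to any product, with the prescribed exponents, without changing its value.

The counting argument in the next lemma is adapted from \cite[\S3.5]{KM}.

\begin{lemma}\label{crit}
Let $E_1,\dots,E_r$ be a list of finite subsets of $W$ and of $n$ sequences $g^\N$, where each $g$ is given by a word. Assume the following.
\begin{enumerate}
\item The multiplication map $E_1\times\dots\times E_r\to W$ is injective.
\item The directions of the $n$ elements $g$ are rays, one of each type. The lengths of their words are $d_1,\dots,d_n$ in some order.
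\item The series of the finite $E_j$ can be written as products of the $P_I^{(-1)^{n-|I|}}$, so that each $I\subsetneq S$ occurs at most once in all. The unused proper subsets can be partitioned into null squares.
\end{enumerate}
Then the conclusions of Theorem \ref{thmC} hold.
\end{lemma}

\begin{proof}
Give an element of a finite $E_j$ its length as weight. Give $g^m$ the weight $m$ times the length of the word $g$. By (2), (3) and Theorem \ref{thmA} for the trivial representation, the generating series of the tuples by total weight is $\sum_{w\in W}u^{\ell(w)}$.

The tuples of weight at most $m$ inject into the elements of length at most $m$, and these two sets have the same size. So multiplication is bijective and carries weight to length. Hence $P_W=P_{E_1}\cdots P_{E_r}$, and each $g$ is straight. By Lemma \ref{straight}, the length of $g$ is a multiple of the $d_i$ of its type. By (2), each $g$ is therefore a straight generator. Finally, append the null squares.
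\end{proof}

By Theorem \ref{thmA} and the table in \cite[\S5]{KM}, the $d_i$ are $n+1,\dots,2n$ in types $\tilde B_n$ and $\tilde C_n$, and $5,7,8,11$ in type $\tilde F_4$.

To check (1), we identify a subset of $W$ with the union of the corresponding alcoves, and we ignore walls. We write $X\cdot Q$ for the union of the regions $xQ$, $x\in X$, when this union is disjoint. If $Q=gQ\sqcup Q'$, then the regions $g^mQ'$, $m\ge0$, are disjoint and contained in $Q$. Condition (1) will follow in each case from a chain of such decompositions.

\subsection{Type $\tilde C_n$}
A factorization in this type was given by Kang and Yu \cite{KY1}. We include the short argument for the one we need. Here $C=\{\frac12>x_1>\dots>x_n>0\}$. For $1\le j\le n$, put
\[
g_j=s_0s_1\cdots s_ns_{n-1}\cdots s_j:\ x\mapsto(x_j+1,x_1,\dots,x_{j-1},x_{j+1},\dots,x_n).
\]
This word has length $2n+1-j$, and the direction of $g_j$ has type $j$.

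With $x_{n+1}=0$, let $Q_j=\{x_1>\dots>x_n>0,\ x_1-x_j<1\}$. Then $V=W_0\cdot Q_1$ and $Q_j=g_jQ_j\sqcup Q_{j+1}$. The last region is $Q_{n+1}={}^{S\setminus\{0,n\}}W_{S\setminus n}$. Lemma \ref{crit} gives
\[
P_W=P_{S\setminus0}\,(1-T_{g_1})^{-1}\cdots(1-T_{g_n})^{-1}\,P_{S\setminus\{0,n\}}^{-1}\,P_{S\setminus n}.
\]
The unused subsets form the null squares in the directions $0,n$ with bases $I\subsetneq\{1,\dots,n-1\}$.

\subsection{Type $\tilde B_n$}
For $m\ge1$, let $\mathfrak a_m=\{y_1>\dots>y_m>0,\ y_1+y_2<1\}$, where $y_2=0$ if $m=1$. Then $C=\mathfrak a_n$. The reflection $s_0$ replaces $(x_1,x_2)$ by $(1-x_2,1-x_1)$. The reflection $s_n$ changes the sign of $x_n$, and every other $s_j$ exchanges $x_j$ and $x_{j+1}$. Put
\[
g_0=s_0(s_2\cdots s_n)(s_1\cdots s_n),\qquad g_m=s_0(s_2\cdots s_n)(s_m\cdots s_1)\quad(1\le m\le n-1).
\]
These words have lengths $2n$ and $n+m$. They act by
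\begin{align*}
g_0x&=(x_{n-1}+1,x_n+1,x_1,\dots,x_{n-2}),\\
g_mx&=(x_n+1,1-x_2,x_3,\dots,x_{m+1},x_1,x_{m+2},\dots,x_{n-1})\qquad(1\le m\le n-2),\\
g_{n-1}x&=(x_1+1,1-x_2,x_3,\dots,x_n).
\end{align*}
So the direction of $g_m$ has type $n-m$.

Let $Q_0$ be the positive orthant. For $1\le m\le n-1$, let
\[
Q_m=\{x\in Q_0: x_1>x_2,\ (x_2,\dots,x_{m+1})\in\mathfrak a_m\}.
\]
Put $X_0=\{1,s_1\}$. For $1\le m\le n-2$, put $c_m=s_{m+1}\cdots s_1$ and
\[
X_m=\{s_{m+1}s_m\cdots s_j:2\le j\le m+2\}\ \sqcup\ \{1,\ s_0,\ s_0s_2,\ \dots,\ s_0s_2\cdots s_m\}\,c_m .
\]
The first set contains $1$, for $j=m+2$. The second has $m+1$ elements. We claim that
\begin{equation}\label{Bstep}
Q_m=g_mQ_m\sqcup X_m\cdot Q_{m+1}\qquad(0\le m\le n-2).
\end{equation}
For $m=0$ this holds because $g_0Q_0=Q_0\cap\{x_1,x_2>1\}$. For $m\ge1$ we have
\[
g_mQ_m=Q_m\cap\{x_1>1,\ x_{m+2}>1-x_2\}.
\]
Divide the rest of $Q_m$ according to which of $x_{m+2}$, $x_1$ and $1-x_2$ is smallest.
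\begin{itemize}
\item If it is $x_{m+2}$, sort $x_2,\dots,x_{m+2}$. This gives the regions $s_{m+1}\cdots s_jQ_{m+1}$ with $2\le j\le m+2$.
\item If it is $x_1$, the region is $c_mQ_{m+1}$.
\item If it is $1-x_2$, then $x_1<1$. The reflection $s_0$ maps this region onto the part of $Q_0$ where $(x_1,x_3,\dots,x_{m+1})\in\mathfrak a_m$, $x_2<\min(x_1,1-x_1)$ and $x_1<x_{m+2}$. Sorting $x_2,\dots,x_{m+1}$ gives the remaining $m$ elements of $X_m$.
\end{itemize}
This proves \eqref{Bstep}. At the two ends of the chain, $V=W_{S\setminus0}^{S\setminus\{0,n\}}\cdot Q_0$ and
\[
Q_{n-1}\setminus g_{n-1}Q_{n-1}=Q_{n-1}\cap\{x_1+x_2<2\}={}^{S\setminus\{0,1\}}W_{S\setminus1}.
\]

We next express $P_{X_m}$ through the $P_I$. For $0\le m\le n-2$, put
\[
K_m=\{2,\dots,m+1\},\qquad L_m=K_m\cup\{0,1\},\qquad Y_m=W_{L_m}^{K_m\cup0}\,W_{K_m}.
\]
Then $Y_0=X_0$ and $P_{Y_m}=P_{L_m}P_{K_m\cup0}^{-1}P_{K_m}$.

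Realize $W_{L_m}$ as the group of even signed permutations of $\pm1,\dots,\pm(m+2)$, with $s_0(1)=-2$, $s_0(2)=-1$ and $s_j=(j,j+1)$. Then $Y_m$ consists of the $y$ with $y(1)+y(j)>0$ for all $j\ge2$. So each $y\in Y_m$ takes the value $m+2$ at some $j>0$. For $m\ge1$ we can therefore write $y=y's_{m+1}\cdots s_j$ with $y'\in W_{L_{m-1}}$, and the lengths add. If $j\ge2$, the condition on $y$ says that $y'\in Y_{m-1}$. If $j=1$, then $y'$ is an arbitrary element of the length-preserving product
\[
W_{L_{m-1}}=Y_{m-1}\times\{1,\ s_0,\ s_0s_2,\ \dots,\ s_0s_2\cdots s_m\}.
\]
Hence $P_{X_m}=P_{Y_{m-1}}^{-1}P_{Y_m}$. The identity to be obtained from Lemma \ref{crit} is thus
\begin{multline*}
P_W=P_{S\setminus0}\,P_{S\setminus\{0,n\}}^{-1}\,(1-T_{g_0})^{-1}\prod_{m=0}^{n-3}\Big(P_{Y_m}(1-T_{g_{m+1}})^{-1}P_{Y_m}^{-1}\Big)\\
\times P_{Y_{n-2}}\,(1-T_{g_{n-1}})^{-1}\,P_{S\setminus\{0,1\}}^{-1}\,P_{S\setminus1},
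\end{multline*}
with $m$ increasing from left to right.

It remains to check (3). Group the subsets $I$ according to $K=I\cap\{2,\dots,n-1\}$. The seven proper subsets with $K=K_{n-2}$ occur outside the product over $m$, with the right exponents. For $K=K_m$ with $m\le n-3$, the reflection $s_n$ commutes with $W_{L_m}$, so
\[
P_{Y_m}=P_{L_m}P_{K\cup0}^{-1}P_K=P_{L_m\cup n}\,P_{K\cup\{0,n\}}^{-1}\,P_{K\cup n}\,P_{K\cup\{1,n\}}^{-1}\,P_{K\cup1}.
\]
These two expressions use each of the eight subsets once. One has the prescribed exponents and the other has the opposite ones. We use the former for $P_{Y_m}$ and the inverse of the latter for $P_{Y_m}^{-1}$. For every other $K$, the eight subsets form two null squares in the directions $0,n$.

\subsection{Type $\tilde F_4$}
Here $C=\{x_2>x_3>x_4>0,\ x_1>x_2+x_3+x_4,\ x_1+x_2<1\}$. We use the coordinates
\[
a=x_3,\qquad b=x_4,\qquad c=\tfrac12(x_1-x_2-x_3-x_4),\qquad t=\tfrac12(x_1+x_2-x_3-x_4).
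\]
The reflections $s_0,\dots,s_4$ send $(a,b,c,t)$ to
\begin{gather*}
(a,b,c,1-a-b-t),\qquad (t-c,b,c,a+c),\qquad (b,a,c,t),\\
(a,-b,b+c,b+t),\qquad (a+c,b+c,-c,t-c),
\end{gather*}
respectively. Composing them gives the following table, in which the directions are written in the coordinates $x$. The direction of $g_i$ has type $i$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Element & Image of $(a,b,c,t)$ & Direction\\ \hline
$g_4=s_0s_1s_2s_3s_2s_1s_4s_3s_2s_3s_4$ & $(a,\ b,\ t,\ c+1)$ & $(1,0,0,0)$\\ \hline
$g_3=s_0s_1s_2s_3s_2s_4s_3$ & $(b+t,\ c,\ a,\ 1-t)$ & $(3,-1,1,1)$\\ \hline
$g_2=s_0s_1s_2s_3s_4$ & $(t,\ a+c,\ b,\ 1-a-t)$ & $(2,-1,0,1)$\\ \hline
$g_1=s_1s_0s_2s_1s_3s_2s_3s_4$ & $(1-a-b-t,\ t,\ a+b+c,\ b)$ & $(1,-1,0,0)$\\ \hline
\end{tabular}
\end{center}

Let $Q_0=\{a,b,c,t>0\}$. It is the part of the cone $x_1>|x_2|+|x_3|+|x_4|$ where $x_3,x_4>0$. Hence $V=W_{1234}^{123}\cdot(W_{23}^{2}\cdot Q_0)$. Put
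\begin{gather*}
Q_1=Q_0\cap\{t<1\},\qquad Q_2=Q_0\cap\{a+t<1\},\qquad Q_3=Q_0\cap\{a+b+t<1\},\\
Q_4=Q_0\cap\{a>b,\ a+b+2t<1\},\qquad Q_5=Q_4\cap\{a+b+c<1\}.
\end{gather*}
The formulas above give
\begin{gather*}
Q_0=g_4Q_0\sqcup Q_1,\qquad Q_1=g_3Q_1\sqcup Q_2,\qquad Q_2=g_2Q_2\sqcup Q_3,\\
Q_3=W_{02}\cdot Q_4,\qquad Q_4=g_1Q_4\sqcup Q_5 .
\end{gather*}
The alcoves of $W_{0123}$ fill the region $|x_1-1|+|x_2|+|x_3|+|x_4|<1$. The part of this region where $x_3>x_4>0$ and $x_1+x_2<1$ is $Q_5$. So $Q_5={}^{023}W_{0123}$, and Lemma \ref{crit} gives
\begin{multline*}
P_W=P_{1234}\,P_{123}^{-1}\,P_{23}\,P_2^{-1}\,(1-T_{g_4})^{-1}(1-T_{g_3})^{-1}(1-T_{g_2})^{-1}\\
\times P_{02}\,(1-T_{g_1})^{-1}\,P_{023}^{-1}\,P_{0123}.
\end{multline*}
The $24$ unused proper subsets form six null squares. Three are in the directions $0,3$, with bases $\emptyset$, $\{4\}$ and $\{2,4\}$. The other three are in the directions $0,4$, with bases $\{1\}$, $\{1,2\}$ and $\{1,3\}$. This completes the proof of Theorem \ref{thmC}. \qed

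\subsection{The simply laced types}\label{remaining}
For type $\tilde A_n$, length-preserving factorizations are given in \cite{KY1}. In types $\tilde D_n$, $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$, Theorem \ref{thmA} proves the identity modulo commutators, which is all that the zeta functions require. We do not know whether an exact ordering exists in these types.

Each factorization above begins with a straight generator whose direction is dominant. Type $\tilde E_8$ has no such generator. Indeed, for such a $w$ of type $i$, the relation $C\preceq wC$ would make $w(0)$ a dominant element of $Q^\vee$. By the proof of Lemma \ref{omega}, the coefficient of the $i$-th simple coroot in $w(0)$ would be $\pm1$. But a nonzero dominant element of the $E_8$ lattice is at least the highest root in the dominance order, so all its coefficients are at least $2$.

\end{document}
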